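\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{A Short Proof of the Dynamical Collapse of Boson Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Michelangeli and Schlein proved that the mean field evolution of $N$ semirelativistic bosons with a regularized Newtonian attraction converges to the Hartree evolution, in trace norm and in energy norm, for every coupling constant and up to the blowup time. They deduced that the many body system collapses when the Hartree solution does. We give a short proof of these results, with the same rates. It has two steps: a Gronwall estimate for an exponential moment of the number of particles outside the condensate, and a fixed time estimate based on conservation of energy. It needs no Fock space, no auxiliary many body dynamics and no regularized Hartree equation. The hypotheses are also weaker: the initial orbital lies in $H^1$ instead of $H^2$, and the cutoff may vanish at any subexponential rate.
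\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

In the mean field scaling, a {\it boson star} made of $N$ particles is modeled by the Hamiltonian
\[ H_N = \sum_{j=1}^N \sqrt{1-\Delta_{x_j}} - \frac{\lambda}{N} \sum_{i<j} \frac{1}{|x_i-x_j|} \]
on the space $L^2_s(\bR^{3N})$ of permutation symmetric wave functions. For large $N$, the energy per particle of a product state $\ph^{\otimes N}$ is close to
\begin{equation}\label{eq:energy}
\cE(\ph) = \big\| (1-\Delta)^{1/4} \ph \big\|^2 - \frac{\lambda}{2} \int \rd x \, \rd y \, \frac{|\ph(x)|^2 |\ph(y)|^2}{|x-y|} \, .
\end{equation}
At short distances the two terms scale in the same way. As a result, there is a constant $\lambda_{\rm crit}>0$ such that $\cE$ is bounded below on the unit sphere of $L^2(\bR^3)$ exactly when $\lambda \leq \lambda_{\rm crit}$. Lieb and Yau \cite{LY} showed that the stability threshold of $H_N$ tends to $\lambda_{\rm crit}$ as $N \to \infty$.

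\medskip

The evolution $\psi_{N,t}$ of $\ph^{\otimes N}$ is expected to be described by the solution of the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t \ph_t = \sqrt{1-\Delta} \, \ph_t - \lambda \Big( \frac{1}{|\cdot|} * |\ph_t|^2 \Big) \ph_t \, , \qquad \ph_0 = \ph \, .
\end{equation}
This means that the marginal densities $\gamma^{(k)}_{N,t} = \tr_{k+1,\dots,N} |\psi_{N,t}\ra\la\psi_{N,t}|$ should approach $|\ph_t\ra\la\ph_t|^{\otimes k}$. In the {\it subcritical} regime, convergence in trace norm was first proved by Elgart and Schlein \cite{ES} (for $\lambda<4/\pi$), and the rate $N^{-1/2}$ is due to Knowles and Pickl \cite{KP}.

\medskip

In the {\it supercritical} regime $\lambda>\lambda_{\rm crit}$, Fr\"ohlich and Lenzmann \cite{FL} found solutions of (\ref{eq:hartree}) whose $H^{1/2}$-norm diverges in finite time. Here $H_N$ is unbounded below for large $N$, and one replaces it by
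\begin{equation}\label{eq:HN}
H_N^\alpha = \sum_{j=1}^N \sqrt{1-\Delta_{x_j}} - \frac{\lambda}{N} \sum_{i<j} \frac{1}{|x_i-x_j|+\alpha} \, , \qquad \alpha>0 \, .
\end{equation}
The interaction is now bounded, so $H_N^\alpha$ is self-adjoint on $H^1(\bR^{3N}) \cap L^2_s(\bR^{3N})$. Throughout the paper, $\psi_{N,t} = e^{-itH_N^\alpha} \ph^{\otimes N}$ and $\gamma^{(k)}_{N,t}$ are its marginals.

Michelangeli and Schlein \cite{MS} considered $\ph \in H^2(\bR^3)$ and cutoffs $\alpha = \alpha_N \to 0$. They proved that, before the blowup time, $\gamma^{(1)}_{N,t}$ converges to $|\ph_t\ra\la\ph_t|$ in trace norm and, if $N^\beta \alpha_N \to \infty$ for some $\beta>0$, also in energy norm. Their proof builds on the coherent state method of \cite{RS}. It compares the fluctuation dynamics in Fock space with several modified evolutions, propagates the square of the kinetic energy, and requires an $H^{1/2}$ stability theory for a regularized Hartree equation.

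The trace norm result has since been revisited. Lee \cite{Lee} obtained the optimal dependence $N^{-1}$ on the number of particles, which we do not pursue. Hott \cite{H} gave a simpler derivation by the counting method of \cite{P,KP}, and reached Sobolev trace norms strictly weaker than the energy norm. For stable non-relativistic systems, the counting method also gives convergence in energy norm \cite{AH,MPP}, but the authors of \cite{AH} note that they could not apply their argument to the setting of \cite{MS}. We know of no proof other than that of \cite{MS} for the convergence in energy norm of supercritical boson stars. The purpose of this paper is to give an elementary one.

\medskip

We begin with the trace norm. The following statement contains \cite[Theorem 1.1]{MS}.

\begin{theorem}\label{thm:trace}
Let $\lambda \in \bR$ and $\ph \in H^1(\bR^3)$ with $\|\ph\|=1$. Let $T>0$, and let $I$ be either $[0,T]$ or $[-T,T]$. Assume that the solution of (\ref{eq:hartree}) exists on $I$, with
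\begin{equation}\label{eq:kappa}
\kappa := \sup_{t \in I} \|\ph_t\|_{H^{1/2}} < \infty \, .
\end{equation}
Then, with a constant $C = C(\lambda,\kappa,T,\|\ph\|_{H^1})$,
\begin{equation}\label{eq:trace}
\tr \Big| \gamma^{(k)}_{N,t} - |\ph_t\ra\la\ph_t|^{\otimes k} \Big| \leq C \sqrt{k} \, \Big( \frac{1}{\sqrt N} + \alpha \Big)
\end{equation}
for all $t \in I$, $N \geq 2$, $1 \leq k \leq N$ and $\alpha>0$.
\end{theorem}

{\it Remark.} Here and below, only an upper bound for $\|\ph\|_{H^1}$ enters the constants. For $\ph \in H^2(\bR^3)$ they can therefore be expressed through $\|\ph\|_{H^2}$, as in \cite{MS}.

\medskip

Theorem \ref{thm:trace} is a consequence of a single estimate for the number $\cN$ of particles orthogonal to $\ph_t$, which we call excitations. It reads
\begin{equation}\label{eq:exp-intro}
\la \psi_{N,t}, e^{\theta \cN} \psi_{N,t} \ra \leq e^{1+N\alpha^2}
\end{equation}
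with $\theta>0$ independent of $N$ and $\alpha$. The term $N\alpha^2$ is the whole cost of comparing the regularized many body evolution directly with the unregularized equation (\ref{eq:hartree}).

Exponential moments of $\cN$ along a mean field evolution were bounded by Ginzburg, Rademacher and De Palma \cite{GRD}, in second quantization, for bounded interactions and for non-relativistic particles with Coulomb type interactions. Our proof of (\ref{eq:exp-intro}) rests on a differential inequality of the same form as theirs, which we derive with the projections and two-body estimates of Pickl and Knowles \cite{P,KP}. Section \ref{sec:NLS} contains the bounds on $\ph_t$, Section \ref{sec:count} introduces the projections, and Section \ref{sec:exp} proves (\ref{eq:exp-intro}) and Theorem \ref{thm:trace}.

\medskip

The main result is the convergence in energy norm. It contains \cite[Theorem 1.2]{MS}.

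\begin{theorem}\label{thm:energy}
Under the assumptions of Theorem \ref{thm:trace}, there are constants $C,c>0$, depending only on $\lambda,\kappa,T,\|\ph\|_{H^1}$, such that
\begin{equation}\label{eq:conv-en}
\tr \Big| (1-\Delta)^{1/4} \Big( \gamma^{(1)}_{N,t} - |\ph_t\ra\la\ph_t| \Big) (1-\Delta)^{1/4} \Big| \leq C \Big( \frac{1}{N^{1/4}} + \alpha^{1/2} + \frac{e^{-cN}}{\alpha} \Big)
\end{equation}
for all $t \in I$, $N \geq 2$ and $0<\alpha\leq 1$. In particular, if $\alpha = \alpha_N$ satisfies
\begin{equation}\label{eq:subexp}
\alpha_N \to 0 \qquad \text{and} \qquad N^{-1} \log \alpha_N \to 0 \, ,
\end{equation}
then the left side is at most $2C (N^{-1/4} + \alpha_N^{1/2})$ for all $t \in I$ and all sufficiently large $N$.
\end{theorem}

{\it Remark.} Condition (\ref{eq:subexp}) holds whenever $\alpha_N \to 0$ and $N^\beta \alpha_N \to \infty$ for some $\beta>0$.

\medskip

To prove Theorem \ref{thm:energy} we must bound the kinetic energy of the excitations. Conservation of energy bounds it by their mutual attraction, up to an error controlled by Theorem \ref{thm:trace}. Energy conservation is used in this way for stable systems in \cite{KP}; see also \cite{AH}. On the subspace $\cN \leq \delta N$ the excitations interact with the effective coupling $\delta\lambda$, which is subcritical for small $\delta$. This observation comes from \cite[Section 6]{MS}, where it serves to control a truncated dynamics. Related localizations appear in \cite{NN,BDN}.

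The simplification is that we apply this observation at a fixed time, to $\psi_{N,t}$ itself. The kinetic energy and the attraction of the excitations both commute with $\cN$, so there is no localization error. On the remaining subspace $\cN > \delta N$ we bound the potential by $1/\alpha$, and (\ref{eq:exp-intro}) makes this contribution negligible. Section \ref{sec:conv-en} reduces Theorem \ref{thm:energy} to the kinetic energy bound, which is proved in Section \ref{sec:K}.

\medskip

As in \cite[Corollary 1.3]{MS}, convergence in energy implies the collapse of the many body system.

\begin{corollary}\label{cor:collapse}
Let $\ph \in H^1(\bR^3)$ with $\|\ph\|=1$, and let $\alpha = \alpha_N$ satisfy (\ref{eq:subexp}). Assume that the solution of (\ref{eq:hartree}) exists on $[0,T_c)$, with $T_c<\infty$, and that $\|\ph_t\|_{H^{1/2}} \to \infty$ as $t \to T_c^-$. Then the kinetic energy per particle
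\[ E_N(t) = \tr \, (1-\Delta)^{1/2} \gamma^{(1)}_{N,t} \]
is bounded in $N$ for each $t \in [0,T_c)$. Moreover, there are integers $N(t)$ such that
\[ N(t) \to \infty \qquad \text{and} \qquad \inf_{N \geq N(t)} E_N(t) \to \infty \qquad \text{as } t \to T_c^- \, . \]
\end{corollary}

\begin{proof}
Fix $t \in [0,T_c)$. Each $E_N(t)$ is finite because $\psi_{N,t} \in H^1(\bR^{3N})$. Theorem \ref{thm:energy}, with $I=[0,T]$ and $t<T<T_c$, gives $E_N(t) \to \|\ph_t\|^2_{H^{1/2}}$ as $N \to \infty$. This proves the first claim. For the second, take $N(t) \geq (T_c-t)^{-1}$ so large that $E_N(t) \geq \|\ph_t\|_{H^{1/2}}^2 - 1$ for all $N \geq N(t)$.
\end{proof}

{\it Conventions.} Complex conjugation reverses time in both evolutions and preserves all the norms above, so it suffices to treat $I=[0,T]$. From now on the assumptions of Theorem \ref{thm:trace} are in force, $t \in [0,T]$ and $N \geq 2$. We write
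\[ S = \sqrt{1-\Delta} \, , \qquad \|f\|_{H^s} = \|S^s f\| \, , \qquad \eps = \big( N^{-1} + \alpha^2 \big)^{1/2} . \]
If $A$ is a one-particle operator, $A_j$ is its action on the variable $x_j$. Constants $C$ depend only on $\lambda,\kappa,T,\|\ph\|_{H^1}$.

\section{Bounds on the solution of the Hartree equation}
\label{sec:NLS}

We use two results from the literature. The first consists of the inequalities of Hardy and Kato (see \cite[Section V.5.4]{K}): for all $x \in \bR^3$,
\begin{equation}\label{eq:HK}
\int \rd y \, \frac{|f(y)|^2}{|x-y|^2} \leq 4 \|f\|_{H^1}^2 \, , \qquad \int \rd y \, \frac{|f(y)|^2}{|x-y|} \leq \frac{\pi}{2} \|f\|_{H^{1/2}}^2 \, .
\end{equation}
The second is the local well-posedness of (\ref{eq:hartree}), due to Lenzmann \cite{L}. For $s \in \{1/2,1\}$ and $\ph \in H^s(\bR^3)$, there is a unique maximal solution in $C([0,T_s);H^s) \cap C^1([0,T_s);H^{s-1})$. It conserves $\|\ph_t\|$ and $\cE(\ph_t)$, and if $T_s<\infty$ then $\|\ph_t\|_{H^s} \to \infty$ as $t \to T_s^-$.

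Propagation of regularity is also shown in \cite{L}. We only need it in $H^1$, where it follows from Kato's inequality. Set $U_t = |\cdot|^{-1} * |\ph_t|^2$.

\begin{proposition}\label{prop:H1}
The solution $\ph_t$ belongs to $C([0,T];H^1) \cap C^1([0,T];L^2)$, and
\begin{equation}\label{eq:nu}
1 \leq \|\ph_t\|_{H^1} \leq \nu := e^{5|\lambda|\kappa^2 T} \|\ph\|_{H^1} \, .
\end{equation}
\end{proposition}

\begin{proof}
Let $t \leq T$ and $t<T_1$. By the Schwarz inequality,
\[ |\nabla U_t(x)|^2 \leq \bigg( 2 \int \rd y \, \frac{|\ph_t(y)| \, |\nabla\ph_t(y)|}{|x-y|} \bigg)^2 \leq 4 \|U_t\|_\infty \int \rd y \, \frac{|\nabla\ph_t(y)|^2}{|x-y|} \, . \]
Integration against $|\ph_t(x)|^2$ gives $\|(\nabla U_t)\ph_t\| \leq 2 \|U_t\|_\infty \|\nabla\ph_t\|$. Hence, by Kato's inequality,
\[ \|U_t\ph_t\|_{H^1} \leq 3 \|U_t\|_\infty \|\ph_t\|_{H^1} \leq 5\kappa^2 \|\ph_t\|_{H^1} \, . \]
Duhamel's formula yields $\|\ph_t\|_{H^1} \leq \|\ph\|_{H^1} + 5|\lambda|\kappa^2 \int_0^t \rd s \, \|\ph_s\|_{H^1}$. Gronwall's lemma now gives (\ref{eq:nu}), which in turn excludes $T_1 \leq T$.
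\end{proof}

Let $U_t^\alpha = (|\cdot|+\alpha)^{-1} * |\ph_t|^2$. The mismatch between (\ref{eq:HN}) and (\ref{eq:hartree}) will enter only through
\[ D_t = \frac{N}{N-1} \, U_t - U_t^\alpha \, . \]
The Schwarz and Hardy inequalities give $0 \leq U_t \leq 2\nu$. Since $0 \leq |x|^{-1} - (|x|+\alpha)^{-1} \leq \alpha|x|^{-2}$, Hardy's inequality also gives $0 \leq U_t - U_t^\alpha \leq 4\nu^2\alpha$. Thus
\begin{equation}\label{eq:D}
\|U_t\|_\infty \leq 2\nu \, , \qquad \|D_t\|_\infty \leq \frac{2\nu}{N-1} + 4\nu^2\alpha \leq 8\nu^2\eps \, .
\end{equation}

\section{Counting excitations}
\label{sec:count}

Following \cite{P}, we define
\[ p = |\ph_t\ra\la\ph_t| \, , \qquad q = 1-p \, , \qquad \cN = \sum_{j=1}^N q_j \, , \]
suppressing the dependence on $t$. The projections $p_j,q_j$ on $L^2(\bR^{3N})$ commute with each other. They leave $H^1(\bR^{3N})$ invariant, because $\ph_t \in H^1(\bR^3)$. The spectrum of $\cN$ is $\{0,\dots,N\}$, so every function of $\cN$ is a polynomial in $\cN$, and preserves both $H^1(\bR^{3N})$ and permutation symmetry. For symmetric $\xi$ we have $\la \xi,\cN\xi \ra = N\|q_1\xi\|^2$.

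Let $v_{ij} = (|x_i-x_j|+\alpha)^{-1}$. Since $p_j v_{ij}^2 p_j = \big( (|\cdot|+\alpha)^{-2} * |\ph_t|^2 \big)(x_i) \, p_j$, Hardy's inequality shows that, uniformly in $\alpha$,
\begin{equation}\label{eq:vp}
\|v_{ij} p_i\| = \|v_{ij} p_j\| \leq 2\nu \, .
\end{equation}

The next lemma turns bounds on excitations into bounds on marginal densities.

\begin{lemma}\label{lm:marginal}
Let $\psi \in L^2_s(\bR^{3N})$ be normalized, with $k$-particle marginal $\gamma^{(k)}$. Put $u = \ph_t^{\otimes k}$ and $Q = 1 - p_1 \cdots p_k$. Let $A$ be a self-adjoint operator acting on the first $k$ variables, with $\|Au\|$ and $\|A\psi\|$ finite. Then
\[ \tr \big| A \big( \gamma^{(k)} - |u\ra\la u| \big) A \big| \leq 2 \|Au\| \, \|AQ\psi\| + \|AQ\psi\|^2 + \|Au\|^2 \|Q\psi\|^2 \, . \]
\end{lemma}

\begin{proof}
We have $(1-Q)\psi = u \otimes \chi$ with $\|\chi\|^2 = 1 - \|Q\psi\|^2$. Hence $A\psi = f+g$, where $f = Au \otimes \chi$ and $g = AQ\psi$, and $A\gamma^{(k)}A$ is the partial trace of $|f+g\ra\la f+g|$. The partial trace of $|f\ra\la f|$ equals $(1-\|Q\psi\|^2) \, |Au\ra\la Au|$. The other three terms have total trace norm at most $2\|f\|\|g\| + \|g\|^2$, and a partial trace does not increase the trace norm.
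\end{proof}

\section{Time evolution of the number of excitations and proof of Theorem \ref{thm:trace}}
\label{sec:exp}

We now prove (\ref{eq:exp-intro}). The exponent is allowed to decrease in time, and this compensates for the creation of new excitations.

\begin{theorem}\label{thm:exp}
Let $\omega = 114 |\lambda| \nu^2$ and $\theta(t) = e^{-\omega t}$. Then, for all $t \in [0,T]$, $N \geq 2$ and $\alpha>0$,
\[ \la \psi_{N,t}, e^{\theta(t)\cN} \psi_{N,t} \ra \leq e^{N\eps^2} = e^{1+N\alpha^2} \, . \]
\end{theorem}

\begin{proof}
Write $\psi = \psi_{N,t}$ and
\[ \xi = e^{\theta\cN/2}\psi \, , \qquad F = \|\xi\|^2 \, , \qquad a = \|q_1\xi\| \, . \]
The vector $\xi$ is symmetric, and $F(0)=1$. Let $h = S - \lambda U_t$. Then
\[ H_N^\alpha - \sum_{j=1}^N h_j = -\frac{\lambda}{N} \sum_{i<j} W_{ij} \, , \qquad W_{ij} = v_{ij} - \frac{N}{N-1} \big( U_t(x_i) + U_t(x_j) \big) \, , \]
and (\ref{eq:D}), (\ref{eq:vp}) imply
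\begin{equation}\label{eq:Wp}
\|W_{1j} \, p_1\| \leq 10\nu \, .
\end{equation}

By Proposition \ref{prop:H1}, $p$ is continuously differentiable in operator norm, with $i\partial_t p = [h,p]$ on $H^1(\bR^3)$. Moreover $\psi \in H^1(\bR^{3N})$ and $e^{\theta\cN} = \prod_j (p_j + e^\theta q_j)$. We may therefore differentiate $F = \la \psi, e^{\theta\cN}\psi \ra$. By symmetry,
\[ \dot F = \dot\theta \, \la \xi,\cN\xi \ra + i \Big\la \psi, \Big[ H_N^\alpha - \sum_j h_j \, , e^{\theta\cN} \Big] \psi \Big\ra = N\dot\theta a^2 - \frac{i\lambda(N-1)}{2} \, \la \psi, [W_{12},e^{\theta\cN}] \psi \ra \, . \]
Let $P_0 = p_1p_2$, $P_1 = q_1p_2 + p_1q_2$ and $P_2 = q_1q_2$ be the spectral projections of $q_1+q_2$, and put $w_{mn} = \la \xi, P_m W_{12} P_n \xi \ra$. Since $W_{12}$ commutes with $q_3,\dots,q_N$,
\[ \la \psi, [W_{12},e^{\theta\cN}] \psi \ra = \sum_{m,n=0}^2 \big( e^{\theta(n-m)/2} - e^{\theta(m-n)/2} \big) \, w_{mn} \, . \]
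The coefficients vanish for $m=n$. The others have modulus at most $2\sinh\theta \leq 3\theta$, because $0<\theta\leq 1$. As $|w_{mn}| = |w_{nm}|$, we obtain
\begin{equation}\label{eq:dF}
\dot F \leq N\dot\theta a^2 + 3|\lambda| N\theta \, \big( |w_{10}| + |w_{21}| + |w_{20}| \big) \, .
\end{equation}

In the first term the mean field cancels. Indeed, $p_2 v_{12} p_2 = U_t^\alpha(x_1) p_2$ and $q_1 U_t(x_2) p_1 = 0$, so that $q_1p_2 W_{12} p_1p_2 = -q_1 D_t(x_1) p_1p_2$. By symmetry and (\ref{eq:D}),
\begin{equation}\label{eq:w10}
|w_{10}| \leq 16\nu^2 \eps \, a \, \|\xi\| \leq 8\nu^2 (a^2 + \eps^2 F) \, .
\end{equation}
The second term has a projection $q$ on each side. By symmetry and (\ref{eq:Wp}),
\begin{equation}\label{eq:w21}
|w_{21}| = 2 \, |\la q_1q_2\xi, W_{12} p_1 q_2 \xi \ra| \leq 20\nu a^2 \, .
\end{equation}
For the third term, let $\eta_j = q_j W_{1j} p_1 p_j \xi$ for $2 \leq j \leq N$. By symmetry, $w_{20} = \la q_1\xi,\eta_j \ra$ for each $j$. We have $\|\eta_j\|^2 \leq 100\nu^2 F$. If $l \neq 1,j$, then $q_l$ commutes with $q_j W_{1j} p_1p_j$, so $\|q_l\eta_j\| \leq 10\nu a$ and
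\[ |\la \eta_j,\eta_l \ra| = |\la q_l\eta_j, q_j\eta_l \ra| \leq 100\nu^2 a^2 \, . \]
Averaging over $j$, and using $(N-1)^{-1} \leq 2\eps^2$, we find
\begin{equation}\label{eq:w20}
|w_{20}| \leq a \, \bigg\| \frac{1}{N-1} \sum_{j=2}^N \eta_j \bigg\| \leq 10\nu a \Big( a^2 + \frac{F}{N-1} \Big)^{1/2} \leq 10\nu (a^2 + \eps^2 F) \, .
\end{equation}

The bounds (\ref{eq:w10})--(\ref{eq:w20}) add up to at most $38\nu^2(a^2+\eps^2F)$. Hence (\ref{eq:dF}) becomes
\[ \dot F \leq N(\dot\theta + \omega\theta) a^2 + \omega\theta N\eps^2 F = \omega\theta N\eps^2 F \, . \]
Since $\int_0^t \rd s \, \omega\theta(s) \leq 1$, it follows that $F(t) \leq e^{N\eps^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
By Jensen's inequality and Theorem \ref{thm:exp}, $\theta(t) \la \psi_{N,t},\cN\psi_{N,t} \ra \leq N\eps^2$. Thus $\|q_1\psi_{N,t}\|^2 \leq e^{\omega T}\eps^2$. The projection $Q$ of Lemma \ref{lm:marginal} satisfies $Q \leq q_1 + \dots + q_k$, so that lemma, with $A=1$, gives
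\[ \tr \Big| \gamma^{(k)}_{N,t} - |\ph_t\ra\la\ph_t|^{\otimes k} \Big| \leq 4 \|Q\psi_{N,t}\| \leq 4 e^{\omega T/2} \sqrt{k} \, \eps \, . \qedhere \]
\end{proof}

\section{Convergence in the energy norm}
\label{sec:conv-en}

By Lemma \ref{lm:marginal}, the energy norm is controlled by the kinetic energy of the excitations,
\[ \cK = \la \psi_{N,t}, q_1 S_1 q_1 \psi_{N,t} \ra \, . \]
This number is finite, since $\psi_{N,t} \in H^1(\bR^{3N})$. The following bound is proved in Section \ref{sec:K}.

\begin{proposition}\label{prop:K}
There are $C,c>0$, depending only on $\lambda,\kappa,T,\|\ph\|_{H^1}$, such that
\[ \cK \leq C \big( \eps + \alpha^{-1} e^{-2cN} \big) \]
for all $t \in [0,T]$, $N \geq 2$ and $\alpha>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
We apply Lemma \ref{lm:marginal} with $k=1$ and $A=S^{1/2}$. Since $\|S^{1/2}\ph_t\| \leq \kappa$, and $\|q_1\psi_{N,t}\|^2 \leq \cK$ because $S \geq 1$, the left side of (\ref{eq:conv-en}) is at most
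\[ 2\kappa \, \cK^{1/2} + (1+\kappa^2) \, \cK \, . \]
For $\alpha \leq 1$, both $\eps$ and $\eps^{1/2}$ are bounded by $2(N^{-1/4} + \alpha^{1/2})$. Likewise, both $\alpha^{-1}e^{-2cN}$ and its square root are bounded by $\alpha^{-1}e^{-cN}$. Thus Proposition \ref{prop:K} gives (\ref{eq:conv-en}). Under (\ref{eq:subexp}), we have $\alpha_N \leq 1$ and $\alpha_N^{-1} e^{-cN} \leq N^{-1/4}$ for large $N$, which proves the last assertion.
\end{proof}

\section{Control of the kinetic energy of the excitations}
\label{sec:K}

In this section $t$ is fixed and $\psi = \psi_{N,t}$. We compare $\cK$ with the interaction among the excitations,
\[ \cV = \frac{N-1}{N} \, \la \psi, q_1q_2 \, v_{12} \, q_1q_2 \psi \ra \geq 0 \, . \]
Proposition \ref{prop:K} follows from two inequalities in opposite directions, which are proved in Sections \ref{sec:cons} and \ref{sec:loc}.

\begin{lemma}\label{lm:cons}
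We have $\cK \leq \frac{|\lambda|}{2} \cV + C\eps$.
\end{lemma}

\begin{lemma}\label{lm:loc}
Let $\delta>0$ and $R = \|{\bf 1}(\cN>\delta N)\psi\|^2$. Then $\cV \leq \frac{\pi\delta}{2} \cK + \alpha^{-1} R$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:K}]
Take $\delta = (2+2|\lambda|)^{-1}$, so that $\pi|\lambda|\delta/4 \leq 1/2$. Since $\cK$ is finite, the two lemmas give
\[ \cK \leq C\eps + |\lambda| \, \alpha^{-1} R \, . \]
Put $c = \delta e^{-\omega T}/4$. By Markov's inequality and Theorem \ref{thm:exp}, $R \leq e^{1+N(\alpha^2-4c)}$. If $\alpha^2 \leq 2c$, this gives $R \leq e^{1-2cN}$. If $\alpha^2>2c$, then $R \leq 1$ gives $\alpha^{-1}R \leq \alpha/(2c) \leq \eps/(2c)$. The claim follows in both cases.
\end{proof}

\subsection{Conservation of energy}
\label{sec:cons}

\begin{proof}[Proof of Lemma \ref{lm:cons}]
Let $\mu = \lambda(N-1)/(2N)$. By symmetry,
\begin{equation}\label{eq:split}
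\frac{1}{N} \la \psi, H_N^\alpha \psi \ra = \la \psi, (S_1 - \mu v_{12}) \psi \ra = \cK - \frac{\lambda}{2}\cV + \tr B\gamma^{(2)}_{N,t} \, ,
\end{equation}
where, with $P_2 = q_1q_2$ as before,
\[ B = (S_1 - q_1S_1q_1) - \mu \, (v_{12} - P_2 v_{12} P_2) \, . \]
The two-particle operator $B$ is bounded uniformly in $N$ and $\alpha$. Indeed, $S - qSq = pS + qSp$ has norm at most $2\|S\ph_t\| \leq 2\nu$. Furthermore,
\[ v_{12} - P_2v_{12}P_2 = (1-P_2) v_{12} + P_2 v_{12} (1-P_2) \, , \qquad 1-P_2 = p_1 + p_2q_1 \, , \]
so this operator has norm at most $8\nu$ by (\ref{eq:vp}). Hence $\|B\| \leq (2+4|\lambda|)\nu$.

Since $q\ph_t = 0$, the expectation of $B$ in the product state is
\[ b(t) := \la \ph_t^{\otimes 2}, B\ph_t^{\otimes 2} \ra = \la \ph_t, (S - \mu U_t^\alpha) \ph_t \ra = \cE(\ph_t) + \mu \la \ph_t, D_t\ph_t \ra \, . \]
The left side of (\ref{eq:split}) does not depend on time, and at time zero it equals $b(0)$. Therefore
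\[ \cK - \frac{\lambda}{2}\cV = b(0) - b(t) - \tr B \Big( \gamma^{(2)}_{N,t} - |\ph_t\ra\la\ph_t|^{\otimes 2} \Big) \, . \]
Conservation of $\cE$ and (\ref{eq:D}) give $|b(0)-b(t)| \leq 8|\lambda|\nu^2\eps$. The last term has modulus at most $C\eps$, by Theorem \ref{thm:trace} with $k=2$.
\end{proof}

\subsection{Subcriticality of the excitations}
\label{sec:loc}

\begin{proof}[Proof of Lemma \ref{lm:loc}]
For $0 \leq n \leq N$, let $\psi^{(n)} = {\bf 1}(\cN=n)\psi$. These vectors are symmetric and lie in $H^1(\bR^{3N})$. Define $\cK_n,\cV_n \geq 0$ like $\cK,\cV$, with $\psi^{(n)}$ in place of $\psi$. The operators $q_1S_1q_1$ and $q_1q_2v_{12}q_1q_2$ commute with every $q_j$, hence with $\cN$. Thus
\[ \cK = \sum_{n=0}^N \cK_n \, , \qquad \cV = \sum_{n=0}^N \cV_n \, . \]
For $n>\delta N$ we use the trivial bound $\cV_n \leq \alpha^{-1}\|\psi^{(n)}\|^2$. For $n \leq \delta N$ we use symmetry, Kato's inequality in the variable $x_1$, and the identity $\sum_{j \geq 2} q_j q_1\psi^{(n)} = (n-1) q_1\psi^{(n)}$. Since $q_j$ commutes with $S_1$ for $j \geq 2$, they give
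\[ \begin{split}
\cV_n = \frac{1}{N} \sum_{j=2}^N \la q_jq_1\psi^{(n)}, v_{1j} \, q_jq_1\psi^{(n)} \ra
&\leq \frac{\pi}{2N} \sum_{j=2}^N \la q_1\psi^{(n)}, S_1 \, q_jq_1\psi^{(n)} \ra \\
&= \frac{\pi(n-1)}{2N} \, \cK_n \leq \frac{\pi\delta}{2} \, \cK_n \, .
\end{split} \]
Summing over $n$ proves the lemma.
\end{proof}

\end{document}
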